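# On the Structure of Low-Rate Codes for the DMC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study codes whose error exponent on a discrete memoryless channel is close to the zero-rate reliability $E(0^+)$. For almost every channel we prove a Johnson-type bound that is free of the block length and the rate. It implies that every code with exponent $E(0^+)-\delta$ contains a fraction of order $\delta$ of its codewords in which *all* joint types are within $O(\sqrt\delta)$ of the product of the optimal input distribution with itself. We draw two consequences for positive rates. First, the loss $E(0^+)-E(R)$ is within a constant factor of the loss in the best minimum Bhattacharyya distance at rate $R$. Second, every bound on nearly orthogonal spherical codes transfers to the reliability function at the cost of constant factors only. The proof does not use Ramsey theory. We also bound, for every channel with zero zero-error capacity, the speed at which the exponent of $M$ codewords approaches $E(0^+)$. Among nonnegative definite channels the worst case is exactly of order $1/\log M$, and of order $1/\log^2M$ if all transition probabilities are positive.

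## I. Introduction

The reliability function $E(R)$ of a discrete memoryless channel (DMC) is the best exponential rate at which the error probability can decay at code rate $R$. It is known above the critical rate [1]. When the zero-error capacity vanishes it is also known at $R=0^+$, by a theorem of Berlekamp [2]. Somekh-Baruch [6] singles out two questions about the range in between: what is the value of $E(R)$, and what do good low-rate codes look like?

This paper is about the second question. For a general channel, the error exponent of two codewords is their Chernoff distance. This is a nonlinear function of their joint type, and it rewards asymmetric types. Plotkin's averaging argument applies only to its linear part, the Bhattacharyya distance. Existing converses therefore pass to a subcode whose joint types are nearly symmetric [2], [4]–[6], [8]. Such a subcode is very small compared with the code, and nothing is learned about the other pairs of codewords.

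We show that for almost every channel, a good low-rate code is nearly symmetric as a whole. After a constant fraction of the codewords is retained, every pair of them has nearly the joint type of two independent words drawn from the optimal input distribution. The retained subcode has the rate of the original code, so the statement can be used at positive rates. It extends Berlekamp's reduction from Chernoff to Bhattacharyya distance to all rates, up to a constant factor in the loss from $E(0^+)$. It also turns every good code into a spherical code.

We do not answer the first question: $E(R)$ is not determined at any new rate. Only maximum likelihood decoding is treated.

Section II states the problem and Section III reviews earlier work. The results are in Section IV, and the main theorem is proved in Section V. Section VI lists what remains open. The other proofs are in the appendix.

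## II. A Formal Statement of the Problem

Let $W(y|a)$ be a DMC with finite alphabets $\mathcal X$ and $\mathcal Y$, each of size at least two. We assume throughout that its zero-error capacity is zero, that is, every two inputs have a common output. Logarithms are natural.

Let $P_e(n,M)$ be the smallest maximal error probability of a code with $M$ codewords of length $n$, and let
$$E(R)=\liminf_{n\to\infty}-\tfrac1n\log P_e(n,\lceil e^{nR}\rceil),\qquad E_M=\lim_{n\to\infty}-\tfrac1n\log P_e(n,M).$$
The average error probability leads to the same exponents.

For $a,b\in\mathcal X$ and $s\in[0,1]$ define
$$\mu_{ab}(s)=-\log\sum_{y:\,W(y|a)W(y|b)>0}W(y|a)^{1-s}W(y|b)^s,\qquad d(a,b)=\mu_{ab}(\tfrac12),\qquad J(a,b)=\mu_{ab}'(\tfrac12).$$
Each $\mu_{ab}$ is smooth, concave and nonnegative. The Bhattacharyya matrix $d$ is symmetric with zero diagonal, and $J$ is antisymmetric. We fix a number $\beta>0$ that is at least the spectral norm of $J$.

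For a matrix $F$, a joint distribution $P$ and vectors $v,v'$, we write $F(P)=\sum_{a,b}P(a,b)F(a,b)$ and $F(v,v')=v^TFv'$. The unit vector of the letter $a$ is $e_a$. The Chernoff distance of $P$ is
$$D(P)=\max_{s\in[0,1]}\sum_{a,b}P(a,b)\mu_{ab}(s),$$
and we put
$$E_\infty=\max_p d(p,p),$$
where $p$ ranges over the distributions on $\mathcal X$. A maximizer $P^*$ satisfies $d(e_a,P^*)\le E_\infty$ for all $a$, with equality on its support.

Given a code $\mathcal C=\{\boldsymbol x_1,\dots,\boldsymbol x_M\}$, let $X_i$ be the symbol of $\boldsymbol x_i$ at a uniformly random coordinate, the same for all $i$. The law $P_i$ of $X_i$ is the type of $\boldsymbol x_i$, and the law $P_{ij}$ of $(X_i,X_j)$ is the joint type. Let $D(\mathcal C)=\min_{i\ne j}D(P_{ij})$.

Finally, $d^*(R)$ denotes the $\liminf$ over $n$ of the largest value of $\min_{i\neq j}d(P_{ij})$ among codes of length $n$ with at least $e^{nR}$ codewords.

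## III. Previous Bounds and Related Results

The two-codeword bound of Shannon, Gallager and Berlekamp [2, Part I, Theorem 5], together with the union bound, gives the following. There is a constant $\kappa_0$, depending only on $W$, such that the least maximal error probability of any code satisfies
$$\tfrac14e^{-nD(\mathcal C)-\kappa_0\sqrt n}\le P_e(\mathcal C)\le Me^{-nD(\mathcal C)}.\tag{1}$$
Every law on $\mathcal X^M$ is a limit of the column distributions of codes. Hence
$$E_M=\max_{(X_1,\dots,X_M)}\ \min_{i\ne j}D(P_{ij}),\tag{2}$$
where the maximum is over all random vectors in $\mathcal X^M$. Independent $X_i\sim P^*$ show that $E_M\ge E_\infty$.

If all joint types of a code are symmetric, or if $J=0$, then $D(P_{ij})=d(P_{ij})$. Plotkin's argument then gives
$$D(\mathcal C)\le\frac M{M-1}E_\infty.\tag{3}$$
For general channels, Berlekamp proved that $E_M\le E_\infty+O(1/\sqrt{\log\log M})$, and hence that $E(0^+)=E_\infty$ [2, Part II].

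Blinovsky [8] and Bondaschi and Dalai [4] obtained the zero-rate converse from Ramsey's theorem and Komlós's pigeonhole principle [7]. In this way [4] also repaired the proof of Blahut's bound [3], and [5] extended the zero-rate theorem to mismatched decoding. Somekh-Baruch [6] partitions most of a genie-supplied list into nearly symmetric subcodes of bounded size, and obtains a bound valid at all rates. Ramsey's theorem plays the same role in the generalized Plotkin bound for adversarial channels [9].

A channel is nonnegative definite in the sense of Jelinek [10] exactly when $d(v,v)\le0$ for every $v$ whose entries sum to zero.

For $\rho>0$, let $\xi(\rho)$ be the $\liminf$ over $N$ of the smallest possible maximal inner product among $\lceil e^{\rho N}\rceil$ unit vectors in $\mathbb R^N$. Shannon's bound [11] gives $\xi(\rho)\le\sqrt{2\rho}$. Lower bounds on $\xi$ come from linear programming [12], [13]. To our knowledge it is open whether $\xi(\rho)$ has order $\sqrt\rho$ as $\rho\to0$.

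## IV. Main Results

### A. The Main Theorem

**Definition 1.** The channel is *curved* if its rows are not all equal and, for every two distinct rows, the ratio $W(y|a)/W(y|b)$ is nonconstant on their common support. It is *regular* if in addition $d(p,p)$ has a unique maximizer $P^*$, and $d(e_a,P^*)<E_\infty$ whenever $P^*(a)=0$.

Every channel with positive entries and positive capacity is curved. Every curved channel with two inputs is regular.

**Proposition 1.** For all alphabet sizes, Lebesgue-almost every channel is regular.

The proof is in Appendix A.

**Theorem 1.** Let $W$ be regular. There is a constant $C\ge1$, depending only on $W$, such that the following holds for codes of every length and size.

(a) If $D(\mathcal C)\ge E_\infty-\delta$ with $\delta\geq0$, then for every codeword $i$ and every $\eta>0$ with $\eta\ge C\sqrt\delta$,
$$\#\big\{j:\ \|P_{ij}-P_i\otimes P^*\|_1\ge\eta\big\}\le \frac{C}{\eta^2}.\tag{4}$$

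(b) If $D(\mathcal C)\ge E_\infty+\varepsilon$ with $\varepsilon>0$, then $|\mathcal C|\le C/\varepsilon$.

The right side of (4) does not depend on the size of the code, which may be exponential in $n$. Part (a) has the form of the Johnson bound, and part (b) that of the Plotkin bound.

**Proof Outline.** Near $P^*\otimes P^*$, a pair of codewords loses distance linearly in its correlation and gains distance quadratically in its asymmetry. The correlations are controlled by a Gram matrix $G$. The asymmetries form an antisymmetric matrix whose Frobenius norm is at most a constant times that of $G$.

The distance constraint bounds the $\ell_1$ norm of $G$ in terms of the sum of squared asymmetries. A localization argument shows that each row of $G$ has only boundedly many large entries. So the squared Frobenius norm of $G$ is, up to a bounded term per row, a small multiple of its $\ell_1$ norm, and the estimates close. The asymmetry caused by differing compositions is handled separately, by sorting the codewords into narrow windows.

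### B. Consequences at Positive Rates

**Corollary 1.** Let $W$ be regular and $0<\delta\le1$. Every code with $D(\mathcal C)\ge E_\infty-\delta$ has a subcode of at least $\delta|\mathcal C|/3$ codewords in which
$$\|P_{ij}-P^*\otimes P^*\|_1\le2C\sqrt\delta\qquad\text{for all }i\ne j.$$

*Proof.* Put $\eta=C\sqrt\delta$. Join $i\neq j$ if $j$ is counted in (4) for $i$, or $i$ is counted for $j$. This graph has average degree at most $2/\delta$. By Turán's theorem it has an independent set of size at least $\delta|\mathcal C|/3$.

For $i\ne j$ in this set, $\|P_{ji}-P_j\otimes P^*\|_1<\eta$. Taking second marginals gives $\|P_i-P^*\|_1<\eta$. Together with $\|P_{ij}-P_i\otimes P^*\|_1<\eta$, this proves the claim. ∎

By (1), the hypothesis holds, with $\delta+O(n^{-1/2})$ in place of $\delta$, for every code whose error probability is at most $e^{-n(E_\infty-\delta)}$.

**Corollary 2.** Let $W$ be regular. There is a constant $C'$ such that for all $0<R<\log|\mathcal X|$,
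$$\frac1{C'}\big(E_\infty-d^*(R)\big)\le E_\infty-E(R)\le C'\big(E_\infty-d^*(R)\big),\tag{5}$$
$$\frac1{C'}\,\xi\Big(\frac R{|\mathcal X|}\Big)\le E_\infty-E(R)\le C'\sqrt R.\tag{6}$$

The proof is in Appendix B. The right-hand inequalities are standard, and the left-hand ones rest on Theorem 1.

By (6) and Corollary 1, every sequence of codes that attains $E(R)$ has subcodes of the same rate whose joint types are all within $O(R^{1/4})$ of $P^*\otimes P^*$. Also, if Shannon's bound on spherical codes has the right order as $\rho\to0$, then $E(0^+)-E(R)$ has order $\sqrt R$ for almost every DMC.

### C. Channels That Are Not Regular

The constant $c$ below depends only on $W$ and is defined in Lemma 1.

**Theorem 2.** For every channel and every $M\ge2$,
$$(1-M^{-1/2})E_M\le E_\infty+\frac{\beta}{\sqrt{\log M}}.\tag{7}$$
If the channel is nonnegative definite, then
$$(1-M^{-1/2})E_M\le E_\infty+\frac{\pi\beta}{\log M}.\tag{8}$$
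If the channel is also curved, the last terms of (7) and (8) can be replaced by $4c\beta^2/\log M$ and $4\pi^2c\beta^2/\log^2M$, respectively.

**Theorem 3.** There are channels with the following properties.

(a) The channel is nonnegative definite with five inputs, and $E_M-E_\infty=\Theta(1/\log M)$.

(b) The channel is nonnegative definite with five inputs and positive entries, and $E_M-E_\infty=\Theta(1/\log^2M)$.

(c) The channel has three inputs and a unique maximizer $P^*$ of full support, and $E_M-E_\infty=\Omega(1/\sqrt M)$.

The proofs are in Appendices C and D. Parts (a) and (b) show that both forms of (8) have the best possible order. Parts (b) and (c) show that neither uniqueness nor curvature can be dropped from Theorem 1.

### D. A Comparison to Previous Results

The subcodes used in [4]–[6] exist in every large code, but have bounded size. Corollary 1 requires a regular channel and a good code. In return it gives a subcode of linear size, an explicit accuracy, and the joint type itself. Since its constants are not optimized, it does not replace the bound of [6] as a numerical bound at a given rate.

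Berlekamp's error term $1/\sqrt{\log\log M}$ becomes $1/\sqrt{\log M}$ for every channel by Theorem 2, and $1/M$ for almost every channel by Theorem 1(b). At the order $1/M$, asymmetry does help.

**Proposition 2.** If $W$ is regular, then $\liminf_{M}M(E_M-E_\infty)\ge E_\infty$. The inequality is strict if $J(a,b)\neq0$ for some $a,b$ in the support of $P^*$.

The proof is in Appendix E. In the strict case, (3) shows that for all large $M$, codes with symmetric joint types do not attain $E_M$.

## V. Proof of Theorem 1

We work in the Hilbert space of $\mathbb R^{\mathcal X}$-valued functions of the random coordinate, with inner product $\langle f,f'\rangle=\mathbb E[f^Tf']$. Put
$$u_i=e_{X_i},\qquad K(a,b)=E_\infty-d(a,b),\qquad S_{ij}=K(P_{ij}),\qquad A_{ij}=J(P_{ij})=\langle u_i,Ju_j\rangle.$$
Then $S_{ii}=E_\infty$ and $A_{ii}=0$. For a probability vector $w$ on the codewords, $p_w=\sum_iw_iu_i$ is a random distribution on $\mathcal X$, and
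$$\sum_{i,j}w_iw_jS_{ij}=\mathbb E\,K(p_w,p_w)\ge0.\tag{9}$$

The first two lemmas do not need regularity.

**Lemma 1.** There is $c'>0$ such that for all $P$,
$$d(P)+c'J(P)^2\le D(P)\le d(P)+\tfrac12|J(P)|.$$
If $W$ is curved, there is $c>0$ such that $D(P)\ge E_\infty/2$ implies $D(P)\le d(P)+cJ(P)^2$.

*Proof.* The first upper bound is concavity in $s$. For the lower bound, let $v_1>0$ bound all $|\mu_{ab}''|$ and all $2|J(a,b)|$. Taylor's formula at $s=\frac12+J(P)/v_1$ gives $c'=1/(2v_1)$.

Now let $W$ be curved. For equal rows, $\mu_{ab}=0$. For distinct rows, $-\mu_{ab}''(s)$ is the variance of a nonconstant log-likelihood ratio, so it is at least some $v_0>0$ on $[0,1]$. Let $t$ be the probability under $P$ of the pairs with distinct rows. Then $D(P)\le d(P)+J(P)^2/(2tv_0)$. Moreover $E_\infty/2\le D(P)\le t\max_{a,b,s}\mu_{ab}(s)$, which bounds $t$ away from zero. ∎

The next lemma is in the spirit of Eldan's entropy-efficient decompositions [15].

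**Lemma 2.** On any $m\ge2$ codewords there is a probability vector $w$ with
$$\max_iw_i\le m^{-1/2},\qquad\sum_{i,j}w_iw_jA_{ij}^2\le\frac{4\beta^2}{\log m}.$$

*Proof.* Let $\theta=4/\log m$, and let $w$ maximize $\|\sum_iw_iu_i\|^2+\theta H(w)$, where $H$ is the entropy. All $w_i$ are positive, because $H$ has infinite slope at the boundary. Write $\bar u=\sum_iw_iu_i$.

The first-order condition says that $w_i$ is proportional to $\exp(2\langle\bar u,u_i\rangle/\theta)$. Since $0\le\langle\bar u,u_i\rangle\le1$, we get $w_i\le e^{2/\theta}/m=m^{-1/2}$.

Fix a unit vector $\varphi$, and put $y_i=\langle u_i-\bar u,\varphi\rangle$ and $V=\sum_iw_iy_i^2$. The second-order condition along the path $w_i(1+ty_i)$ is
$$2\Big\|\sum_iw_iy_iu_i\Big\|^2\le\theta V.$$
The vector inside the norm has inner product $V$ with $\varphi$. Hence $V\le\theta/2$: under $w$, the variance of $u_i$ in every direction is at most $\theta/2$.

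It follows that $\sum_iw_iA_{ij}^2\le\langle\bar u,Ju_j\rangle^2+\beta^2\theta/2$ for each $j$. Under $w$, the quantity $\langle\bar u,Ju_j\rangle$ has mean $\langle\bar u,J\bar u\rangle=0$ and variance at most $\beta^2\theta/2$. The total is at most $\beta^2\theta$. ∎

From now on $W$ is regular. To treat both parts of the theorem together, suppose that
$$D(\mathcal C)\ge E_\infty+\varepsilon-\delta,\qquad\varepsilon\ge0,\quad0\le\delta\le\delta_0,$$
where the constant $\delta_0\le E_\infty/2$ is fixed in Lemma 4. By Lemma 1,
$$S_{ij}\le cA_{ij}^2+\delta-\varepsilon\qquad(i\ne j).\tag{10}$$

Let $\mathcal O$ be the set of letters outside the support of $P^*$, let $\Pi$ be the coordinate projection onto $\mathcal O$, and let $\mathcal H_0$ be the space of vectors with zero sum. The numbers $k_a=K(e_a,P^*)$ vanish outside $\mathcal O$ and are at least some $k_{\min}>0$ on $\mathcal O$. Also,
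$$K(a,b)=K(e_a-P^*,e_b-P^*)+k_a+k_b.\tag{11}$$

If $v\in\mathcal H_0$ is nonzero and $\Pi v=0$, then $K(P^*+tv,P^*+tv)=t^2K(v,v)$. This is positive for small $t\neq0$, because the maximizer is unique. So $K$ is positive definite on the kernel of $\Pi$ in $\mathcal H_0$. Therefore there are $\Lambda,\alpha>0$ such that $Q=K+\Lambda\Pi$ satisfies
$$Q(v,v)\ge\alpha\|v\|^2\qquad(v\in\mathcal H_0).$$
For a distribution $p$, (11) then gives
$$K(p,p)\ge\alpha\|p-P^*\|^2-\Lambda p(\mathcal O)^2+2k_{\min}\,p(\mathcal O).$$
Using this when $p(\mathcal O)\le k_{\min}/\Lambda$, and compactness otherwise, we find $\lambda>0$ such that for all $p$,
$$K(p,p)\ge\lambda\big(\|p-P^*\|^2+p(\mathcal O)\big).$$

Put $f_i=u_i-P^*$ and $r_i=P_i(\mathcal O)$. Then (9) improves to
$$\sum_{i,j}w_iw_jS_{ij}\ge\lambda\Big(\Big\|\sum_iw_if_i\Big\|^2+\sum_iw_ir_i\Big).\tag{12}$$
The matrix $G_{ij}=\langle f_i,Qf_j\rangle$ is positive semidefinite. Since $\langle f_i,\Pi f_j\rangle=\Pr(X_i=X_j\in\mathcal O)\le r_i$, equation (11) gives
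$$G_{ij}\le S_{ij}+\Lambda r_i.\tag{13}$$

**Lemma 3.** For each $\eta>0$ there is a number $L(\eta)$, depending only on $\eta$ and $W$, with the following property. If $\delta\le\lambda\eta^2/2$ and $\|\varphi\|\le1$, then at most $L(\eta)$ indices $j$ satisfy $|\langle\varphi,f_j\rangle|\ge\eta$.

*Proof.* Suppose that $m\ge2$ indices satisfy $\langle\varphi,f_j\rangle\ge\eta$, and apply Lemma 2 to them. By (12) and (10),
$$\lambda\eta^2\le\sum_{i,j}w_iw_jS_{ij}\le\frac{E_\infty}{\sqrt m}+\frac{4c\beta^2}{\log m}+\frac{\lambda\eta^2}2.$$
This bounds $m$. The same argument applies to $-\varphi$. ∎

We next split the asymmetry into two parts:
$$A_{ij}=B_{ij}+z_j-z_i,\qquad B_{ij}=\langle f_i,Jf_j\rangle,\qquad z_i=J(P^*,\mathbb Ef_i).\tag{14}$$
For a set $\mathcal S$ of $m$ indices, put
$$\sigma(\mathcal S)=\Big\|\frac1m\sum_{i\in\mathcal S}f_i\Big\|^2+\frac1m\sum_{i\in\mathcal S}r_i.$$
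The following lemma is the core of the proof. Combining bounded degrees with a Frobenius norm estimate is an idea familiar from bounds on equiangular lines [14].

**Lemma 4.** There are constants $\delta_0>0$ and $C_1$, depending only on $W$, with the following property. If $|\mathcal S|=m\ge1$ and the numbers $z_i$, $i\in\mathcal S$, lie in an interval of length $h$, then
$$\sigma(\mathcal S)+\varepsilon\Big(1-\frac1m\Big)\le C_1\Big(\frac1m+\delta+h^2\Big).\tag{15}$$

*Proof.* All matrices and sums below are restricted to $\mathcal S$. Let
$$U=E_\infty+m\delta+\frac cm\sum_{i,j}A_{ij}^2.$$
Summing (10), adding the diagonal terms, and using (12) with uniform weights, we obtain
$$\lambda m\,\sigma(\mathcal S)+\varepsilon(m-1)\le U.\tag{16}$$
It remains to bound $U$.

*The $\ell_1$ norm of $G$.* By (13), (10) and (16), the sum of the positive entries of $G$ is at most
$$mU+\Lambda m\sum_ir_i\le(1+\Lambda/\lambda)\,mU.$$
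The sum of all entries is nonnegative, because $G$ is positive semidefinite. Hence
$$\sum_{i,j}|G_{ij}|\le2(1+\Lambda/\lambda)\,mU.\tag{17}$$

*The Frobenius norm of $B$.* Let $\kappa=\alpha/\beta$. The Hermitian forms $Q\pm\mathrm i\kappa J$ are positive semidefinite on the complexification of $\mathcal H_0$. Therefore the matrices $G+\mathrm i\kappa B$ and $G-\mathrm i\kappa B$ are positive semidefinite, and the trace of their product is nonnegative. As $G$ is symmetric and $B$ is antisymmetric, this says that
$$\kappa^2\sum_{i,j}B_{ij}^2\le\sum_{i,j}G_{ij}^2.\tag{18}$$

*The Frobenius norm of $G$.* Put
$$g=2\|Q\|,\qquad\tau=\frac{\kappa^2}{8c(1+\Lambda/\lambda)},\qquad\delta_0=\min\Big\{\frac{E_\infty}2,\frac{\lambda\tau^2}{2g^2}\Big\},\qquad L=L(\tau/g).$$
Since $\|f_i\|^2\le2$, we have $|G_{ij}|\le g$ and $\|Qf_i\|\le g$. Lemma 3 with $\varphi=Qf_i/g$ shows that row $i$ of $G$ has at most $L$ entries of modulus $\tau$ or more. With (17), this gives
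$$\sum_{i,j}G_{ij}^2\le2\tau(1+\Lambda/\lambda)\,mU+g^2Lm.\tag{19}$$

By (14), $A_{ij}^2\le2B_{ij}^2+2h^2$. Inserting (18) and (19) into the definition of $U$, and using the choice of $\tau$, we get
$$U\le E_\infty+m\delta+2cmh^2+2c\kappa^{-2}g^2L+\tfrac12U.$$
So $U$ is at most a constant times $1+m\delta+mh^2$, and (16) gives (15). ∎

We now remove the assumption on the numbers $z_i$.

**Lemma 5.** There is a constant $C_3$, depending only on $W$, such that every set $\mathcal T$ of $m\ge1$ indices has a subset $\mathcal S$ with $|\mathcal S|\ge m/2$ and
$$\sigma(\mathcal S)+\varepsilon\Big(1-\frac1{|\mathcal S|}\Big)\le C_3\Big(\frac1m+\delta\Big).$$

*Proof.* The mean of $z_i$ over any set $\mathcal S$ has modulus at most $\beta\sqrt{\sigma(\mathcal S)}$. Let $\gamma^2=1/(4\beta^2C_1)$, and let $t>0$ satisfy $t^2\ge4\beta^2C_1\delta$. Suppose that $m'\geq1$ indices have $t\le z_i<(1+\gamma)t$. Lemma 4 applied to them gives
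$$t^2\le\beta^2C_1\Big(\frac1{m'}+\delta+\gamma^2t^2\Big)\le\frac{\beta^2C_1}{m'}+\frac{t^2}2.$$
Hence $m'\le2\beta^2C_1/t^2$. The same bound holds for $-z_i$.

Sum this over the windows that start at $t(1+\gamma)^k$, $k\ge0$. We obtain a constant $C_2\ge4\beta^2C_1$ such that
$$\#\{i:|z_i|\ge t\}\le C_2/t^2\qquad\text{whenever }t>0\text{ and }t^2\ge C_2\delta.$$
Take $t^2=C_2(2/m+\delta)$. Then $\mathcal S=\{i\in\mathcal T:|z_i|<t\}$ has at least $m/2$ elements. Apply Lemma 4 to $\mathcal S$ with $h=2t$. ∎

*Proof of part (b).* Take $\delta=0$ and let $\mathcal T$ be the whole code. If $M\ge4$, then $|\mathcal S|\ge2$, and Lemma 5 gives $\varepsilon/2\le C_3/M$. The cases $M=2,3$ are covered by enlarging $C$, since $D$ is bounded.

*Proof of part (a).* Take $\varepsilon=0$. We may assume $\delta\le\delta_0$: otherwise, once $C\ge3/\sqrt{\delta_0}$, the set in (4) is empty.

Let $\|\varphi\|\le1$, and let $\eta>0$ satisfy $\eta^2\ge2C_3\delta$. Let $\mathcal T$ be either $\{j:\langle\varphi,f_j\rangle\ge\eta\}$ or $\{j:r_j\ge\eta^2\}$. Every nonempty subset $\mathcal S$ of $\mathcal T$ has $\sigma(\mathcal S)\ge\eta^2$. If $\mathcal T$ is nonempty, Lemma 5 therefore gives $\eta^2\le C_3/|\mathcal T|+\eta^2/2$. Thus
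$$\#\{j:\langle\varphi,f_j\rangle\ge\eta\}\le\frac{2C_3}{\eta^2},\qquad\#\{j:r_j\ge\eta^2\}\le\frac{2C_3}{\eta^2}.\tag{20}$$

Finally,
$$P_{ij}(a,b)-P_i(a)P^*(b)=\big\langle\mathbb 1\{X_i=a\}\,e_b,\ f_j\big\rangle.$$
If $\|P_{ij}-P_i\otimes P^*\|_1\ge\eta$, one of these entries has modulus at least $\eta/|\mathcal X|^2$. Applying (20) to the $2|\mathcal X|^2$ vectors $\pm\mathbb 1\{X_i=a\}e_b$ proves (4). ∎

## VI. Concluding Remarks

On almost every channel, a code with a good low-rate exponent resembles a random code pair by pair, once a constant fraction of its codewords is retained. As a result, the nonlinearity of the Chernoff distance affects the loss $E(0^+)-E(R)$ by at most a constant factor.

Several questions remain open. We do not know whether the ratio of the two losses in (5) tends to one as $R\to0$. The order of the loss is not determined here, although by (6) a sharp bound for spherical codes of the order $\sqrt\rho$ would determine it. We do not know whether (8) holds, in order of magnitude, for channels that are not nonnegative definite. Mismatched metrics also remain to be treated.

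## Appendix

### A. Proof of Proposition 1

It suffices to consider channels with positive entries whose rows are not all equal. These are curved. Parametrize them by the vectors $\psi_a=\sqrt{W(\cdot|a)}$ in the positive part of the unit sphere, so that $d(a,b)=-\log\langle\psi_a,\psi_b\rangle$.

For a distribution $p$ let $\ell_p(\psi)=-\sum_bp(b)\log\langle\psi,\psi_b\rangle$. Along a great circle, each inner product has the form $r\cos(t-t_0)$. So $\ell_p$ is strictly convex along great circles in this region.

The function $E_\infty$ of $(\psi_a)_a$ is locally Lipschitz, and hence differentiable almost everywhere. Consider a point of differentiability and a maximizer $p$ at that point. As a function of the channel, $E_\infty-d(p,p)$ is nonnegative and vanishes at the point. So the gradient of $E_\infty$ in $\psi_a$ equals $2p(a)\nabla\ell_p(\psi_a)$.

Suppose that $p(a)>0$. Since $E_\infty>0$, the support of $p$ contains a letter $b$ with $\psi_b\ne\psi_a$, and $\ell_p(\psi_a)=\ell_p(\psi_b)=E_\infty$. Strict convexity gives $\nabla\ell_p(\psi_a)\ne0$. Thus $p(a)>0$ exactly when the gradient of $E_\infty$ in $\psi_a$ is nonzero, and all maximizers have the same support.

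If there were two distinct maximizers, the quadratic $d(p,p)$ would be constant on the line through them. Following this line to the boundary would give a maximizer with smaller support. So the maximizer is unique almost everywhere.

Finally, suppose that the maximizer $P^*$ is unique, $P^*(a)=0$, and $d(e_a,P^*)=E_\infty$. Then $P^*$ is also the unique maximizer for the channel with the letter $a$ deleted. So $P^*$ and $E_\infty$ are determined by the other rows, and $\psi_a$ lies in a level set of the nonconstant analytic function $\ell_{P^*}$. Such channels form a null set by Fubini's theorem. ∎

### B. Proof of Corollary 2

*Left-hand inequalities.* Let $\delta>E_\infty-E(R)\geq0$. We may assume $\delta\le\min\{1,\delta_0\}$, since $E_\infty-d^*(R)$ and $\xi$ are bounded. By (1), for all large $n$ there is a code with at least $e^{nR}$ codewords and $D(\mathcal C)\ge E_\infty-\delta$.

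Pass to the subcode of Corollary 1. Since $J(P^*\otimes P^*)=0$, all its pairs satisfy $|A_{ij}|=O(\sqrt\delta)$. So (10) gives
$$S_{ij}\le C_4\delta\qquad(i\ne j)$$
for a constant $C_4$. Choose a fixed $k$ with $e^{kR}\delta/3\ge1$, and delete $k$ coordinates. The resulting code has rate at least $R$, and its distances have changed by $O(1/n)$. Hence $d^*(R)\ge E_\infty-C_4\delta$.

For (6), take the same subcode and discard the codewords with $r_i\ge2C_3\delta$. By (20) there are at most $1/\delta$ of them. By (13), the remaining pairs satisfy $G_{ij}\le(C_4+2\Lambda C_3)\delta$.

The matrix $G$ is the Gram matrix of vectors in a Euclidean space of dimension $N=n(|\mathcal X|-1)$. Its diagonal is at least $\alpha\min_a\|e_a-P^*\|^2$, which is positive because $P^*$ is not a point mass. After normalization we have, for large $n$, more than $e^{NR/|\mathcal X|}$ unit vectors whose inner products are at most a constant times $\delta$. Letting $\delta\downarrow E_\infty-E(R)$ proves both left-hand inequalities.

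*Right-hand inequalities.* Since $D\geq d$, the union bound in (1) gives $E(R)\ge d^*(R)-R$.

Among $e^{nR}$ codewords, some $k$ agree in the first $\lfloor(nR-\log k)/\log|\mathcal X|\rfloor$ coordinates. Plotkin's argument on the remaining coordinates, followed by $k\to\infty$, gives $d^*(R)\le E_\infty(1-R/\log|\mathcal X|)$. So $R$ is at most a constant times $E_\infty-d^*(R)$, and (5) follows.

Let $d_{\max}=\max_{a,b}d(a,b)$. By Hoeffding's inequality, two independent words drawn from $P^*$ have distance below $E_\infty-t$ with probability at most $e^{-2nt^2/d_{\max}^2}$. Expurgation gives $d^*(R)\ge E_\infty-d_{\max}\sqrt{R/2}$, and (6) follows. ∎

### C. Proof of Theorem 2

Take a random vector that attains (2). Suppose that $\omega_{ij}\ge0$ are weights of total mass one such that
$$\sum_i\omega_{ii}\le M^{-1/2},\qquad\sum_{i,j}\omega_{ij}S_{ij}\ge0,\qquad\sum_{i,j}\omega_{ij}A_{ij}^2\le a^2.\tag{21}$$
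Averaging Lemma 1 with these weights gives $(1-M^{-1/2})E_M\le E_\infty+a/2$. For curved channels, $a/2$ can be replaced by $ca^2$.

By Lemma 2 and (9), the weights $\omega_{ij}=w_iw_j$ satisfy (21) with $a=2\beta/\sqrt{\log M}$. This proves (7) and its curved form.

For (8) we use the one-dimensional case of Yudin's extremal function [16]. Let $\chi(\phi)=\cos(\pi\phi)$ for $|\phi|\le\frac12$, and $\chi(\phi)=0$ otherwise. Put
$$\Psi(x)=\Big(\int\chi(\phi)e^{\mathrm i\phi x}\,d\phi\Big)^2=\Big(\frac{2\pi\cos(x/2)}{\pi^2-x^2}\Big)^2\ge0.$$
The function $\Psi(x)$ is the Fourier transform of $\chi*\chi$. The function $(\pi^2-x^2)\Psi(x)$ is the Fourier transform of $\pi[\chi(\phi-\frac12)+\chi(\phi+\frac12)]$. Both of these functions of $\phi$ are nonnegative and supported in $[-1,1]$.

Let $\theta=\frac12\log M$. For $|\phi|\le1$, the matrix with entries $\langle u_i,u_j\rangle+\mathrm i\phi A_{ij}/\beta$ is positive semidefinite. By the Schur product theorem, so are all its entrywise powers. Hence the matrix
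$$T_{ij}(\phi)=\exp\big(\theta\langle u_i,u_j\rangle+\mathrm i\phi\theta A_{ij}/\beta\big)$$
is positive semidefinite, and its entries sum to at least $M^2$. Define
$$\tilde\omega_{ij}=e^{\theta\langle u_i,u_j\rangle}\,\Psi(\theta A_{ij}/\beta)=\int(\chi*\chi)(\phi)\,T_{ij}(\phi)\,d\phi.$$
This matrix is entrywise nonnegative and positive semidefinite. Its entries sum to at least $M^2\Psi(0)$, and its trace is $Me^\theta\Psi(0)$. The second Fourier representation gives
$$\sum_{i,j}\tilde\omega_{ij}\big(\pi^2-\theta^2A_{ij}^2/\beta^2\big)\ge0.$$

Now let the channel be nonnegative definite, let $P^*$ be any maximizer, and put $f_i=u_i-P^*$. The matrix $\langle f_i,Kf_j\rangle$ is positive semidefinite. Identity (11) holds with all $k_a\geq0$, so this matrix is entrywise at most $S_{ij}$. Therefore $\sum_{i,j}\tilde\omega_{ij}S_{ij}\ge0$.

After normalization, $\tilde\omega$ satisfies (21) with $a=2\pi\beta/\log M$. This proves (8) and its curved form. ∎

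### D. Proof of Theorem 3

*The channels for (a) and (b).* Let $\mathcal X=\mathbb Z_5$, and let the outputs be the ten unordered pairs of inputs. For $0<\gamma<\frac12$ put $t=(1-2\gamma)/3$. On input $a$, the channel $V_\gamma$ outputs

- $\{a,a+1\}$ with probability $2t$,
- $\{a-1,a\}$ with probability $t$,
- each of $\{a,a+2\}$ and $\{a,a-2\}$ with probability $\gamma$.

Let $V_{\gamma,\nu}$ be the mixture of $V_\gamma$, with weight $1-\nu$, and a uniform output, with weight $\nu$.

Write $d_r=d(a,a+r)$ and $J_r=J(a,a+r)$. For $\nu=0$, all the functions $\mu_{ab}$ are affine, and
$$d_1=-\log(\sqrt2\,t),\qquad d_2=-\log\gamma,\qquad J_1=\log2,\qquad J_2=0.$$
As $\nu\to0$, the numbers $d_r$ and $J_r$ converge to these values, uniformly for $\gamma$ in compact sets.

For $\nu=0$, the ratio $d_2/d_1$ tends to $\infty$ as $\gamma\to0$ and to $0$ as $\gamma\to\frac12$. So for $\nu=0$, and for every small $\nu>0$, we can choose $\gamma$ such that
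$$\frac{d_2}{d_1}=\frac{\sin^2(2\pi/5)}{\sin^2(\pi/5)},\qquad\Gamma:=J_1\sin\frac{4\pi}5+J_2\sin\frac{8\pi}5\ne0.$$
Then $d(a,b)$ is a positive multiple of $|\zeta^a-\zeta^b|^2$, where $\zeta=e^{2\pi\mathrm i/5}$. Hence the channel is nonnegative definite, and $d(p,p')=E_\infty$ whenever $\sum_ap(a)\zeta^a=\sum_ap'(a)\zeta^a=0$.

The upper bounds in (a) and (b) follow from Theorem 2.

*The codes for (a) and (b).* We use a dyadic construction, in the spirit of large-margin embeddings of a linear order [17]. Put $h_0(a)=\cos(4\pi a/5)$ and $h_1(a)=\sin(4\pi a/5)$. Let $k=\lceil\log_2M\rceil$, and index the messages by distinct strings $i\in\{0,1\}^k$.

Choose a level $l$ uniformly from $\{1,\dots,k\}$, and choose independent uniform signs $\varsigma(v)$ for $v\in\{0,1\}^{l-1}$. Given these, let the $X_i$ be independent, with laws
$$\tfrac15\big(1+\varsigma(i_1,\dots,i_{l-1})\,h_{i_l}\big).$$
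All these laws satisfy $\sum_ap(a)\zeta^a=0$. So $d(P_{ij})=E_\infty$ for $i\ne j$.

Let $l_0$ be the first position at which $i$ and $j$ differ. The rows and columns of $J$ sum to zero. Thus the levels $l<l_0$ contribute nothing to $J(P_{ij})$, by antisymmetry. The levels $l>l_0$ contribute nothing either, because the two signs are independent. Since $J(h_0,h_1)=5\Gamma$, we obtain
$$|J(P_{ij})|=\frac{|\Gamma|}{5k}.$$
For $\nu=0$ we have $D=d+|J|/2$, which proves (a). For $\nu>0$, the lower bound of Lemma 1 proves (b).

*Part (c).* On $\mathbb Z_3$ let $W(a|a)=\frac23$ and $W(a+1|a)=\frac13$. All $\mu_{ab}$ are affine, $J(a,a+1)=-\log2$, and $d$ is a multiple of the Hamming distance. So $P^*$ is uniform and unique.

Choose $q=3^r$ with $r$ odd and $M\le q\le9M$, and index the messages by elements $i\in\mathbb F_q$. Put $X_i=\mathrm{Tr}(ui)$, where $u$ is uniform on the nonzero squares. Quadratic Gauss sums over $\mathbb F_q$ equal $\pm\mathrm i\sqrt q$ [18, Theorem 5.15]. Hence, for $i\neq j$,
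$$\mathbb E\,e^{2\pi\mathrm i(X_j-X_i)/3}=\frac{-1\pm\mathrm i\sqrt q}{q-1}.$$
The real part shows that $\Pr(X_i\ne X_j)>\frac23$, so $d(P_{ij})>E_\infty$. The imaginary part shows that $|J(P_{ij})|$ has order $q^{-1/2}$. As $D=d+|J|/2$, this proves (c). ∎

### E. Proof of Proposition 2

We use *systematic sampling* of $k\geq2$ values from a distribution $p$. Cut $[0,1]$ into intervals of lengths $p(a)$. Read off the labels of the points $(j-\Upsilon)/k$, $1\le j\le k$, where $\Upsilon$ is uniform on $[0,1]$, and put these labels in random order.

The empirical distribution has mean $p$, and each of its entries is within $1/k$ of that of $p$. So each sample has law $p$, and any two samples have joint law
$$p\otimes p+\frac{p\otimes p-\mathrm{diag}(p)}{k-1}+O(k^{-2}),\tag{22}$$
uniformly in $p$. Taking $p=P^*$ and $k=M$ in (2) proves the first claim.

For the second claim, let $\mathcal H_1=\{v\in\mathcal H_0:\Pi v=0\}$. Recall that $K$ is positive definite on $\mathcal H_1$ and that $K(P^*,v)=0$ there. Since $J$ is nonzero on the support of $P^*$, one of the following two cases occurs.

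*Case 1: $J(P^*,v)\ne0$ for some $v\in\mathcal H_1$.* Normalize $K(v,v)=1$, and put $t^2=(E_\infty-\gamma)/M$ with $\gamma>0$ small. Split the messages into two nearly equal groups. Sample the groups systematically and independently, from $P^*+tv$ and $P^*-tv$.

Within a group, (22) gives $d(P_{ij})=E_\infty+(E_\infty+\gamma+o(1))/M$. Across the groups, $d(P_{ij})=E_\infty+t^2$ and $|J(P_{ij})|=2t|J(P^*,v)|$. By Lemma 1, the cross pairs satisfy
$$D(P_{ij})\ge E_\infty+\frac{(E_\infty-\gamma)\big(1+4c'J(P^*,v)^2\big)}M.$$
For small $\gamma$, both coefficients of $1/M$ exceed $E_\infty$.

*Case 2: $J(v,v')\ne0$ for some $v,v'\in\mathcal H_1$.* Normalize $K(v,v)=1$. For a small fixed $t>0$, put $b=2c't^2J(v,v')^2<E_\infty$ and
$$P_0=P^*\otimes P^*+t(v\otimes v'-v'\otimes v)+b\,v\otimes v.$$
Then $K(P_0)=b$ and $J(P_0)=2tJ(v,v')$. By Lemma 1, $D(P_0)\ge E_\infty+b$.

Let $r^2=(E_\infty-b)/M$, and put $P_\pm=P_0\pm r(v\otimes P^*-P^*\otimes v)$. Choose the sign uniformly, and sample $\lceil M/2\rceil$ pairs of letters systematically from $P_\pm$. Each pair supplies the symbols of two messages.

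Two messages of the same pair have joint law $P_0$ or its transpose. For messages of different pairs, (22) gives
$$K(P_{ij})=r^2-\frac{2E_\infty+o(1)}M\qquad\text{or}\qquad K(P_{ij})=-r^2-\frac{2b+o(1)}M,$$
according to whether they occupy the same position or different positions in their pairs. Both expressions equal $-(E_\infty+b+o(1))/M$. Hence $\liminf_MM(E_M-E_\infty)\ge E_\infty+b$. ∎
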